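\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[centering,margin=2.3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{times}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\cone}{\mathrm{cone}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\title[Recognizing Cayley graphs of monoids and semigroups]{Recognizing Cayley graphs of monoids and semigroups is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cayley graph, monoid, semigroup, tree, treewidth, NP-completeness}

\begin{document}

\begin{abstract}
A \emph{monoid graph} or \emph{semigroup graph} is what remains of a Cayley graph of a finite monoid or semigroup when directions and loops are discarded. We prove that recognizing either class is NP-complete, already for connected graphs of bounded degree and bounded treewidth. Hence neither class has an efficiently testable characterization, unless $\mathrm{P}=\mathrm{NP}$.

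If the connection set has to generate the monoid, then the problem is NP-complete even for trees of maximum degree three, and even for two generators. For directed Cayley graphs of monoids and of semigroups we obtain NP-completeness at outdegree two. This is sharp, since outdegree one is covered by Zelinka's characterization from 1981.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a finite semigroup and $C\subseteq S$. The \emph{Cayley graph} $\Cay(S,C)$ with \emph{connection set} $C$ is the digraph on $S$ with arc set $\{(s,sc)\mid s\in S,\ c\in C\}$. Digraphs of this form are \emph{semigroup digraphs}, and their underlying simple undirected graphs are \emph{semigroup graphs}. If $S$ can be chosen to be a monoid, one speaks of \emph{monoid digraphs} and \emph{monoid graphs}. One adds the word \emph{generated} if, in addition, $C$ generates the monoid. These classes are much larger than the class of Cayley graphs of groups. For instance, the Petersen graph and the dodecahedron are monoid graphs~\cite{GK}, and so are all forests and all threshold graphs~\cite{KP}.

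The basic problem of the area is to describe these classes, see~\cite{KRY,KK}. Zelinka~\cite{Zel} solved it for digraphs of outdegree one, and Knauer and Puig i Surroca~\cite{KP} corrected his proof and treated monoids as well. Other results restrict the semigroup~\cite{Kel}, or ask the graph to be transitive~\cite{KeP} or planar~\cite{KK16}. Garc\'ia-Marco and Knauer~\cite{GK} asked which generalized Petersen graphs are semigroup graphs, and determined those that come from a monoid with two generators. For generated monoid trees, a necessary condition and a different sufficient condition are given in~\cite{KP}.

Two general descriptions are available. Caucal's~\cite{Cau} applies when every arc comes labelled with its element of $C$. The one in~\cite{KP} is modelled on Sabidussi's theorem~\cite{Sab} and asks for a suitable submonoid of the endomorphism monoid of a digraph. Neither gives an efficient test for an unlabelled graph, such as the one known for Cayley graphs of cyclic groups~\cite{EP}. So behind all the special cases stands the following question:
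\begin{quote}
Can one tell efficiently whether a graph is a Cayley graph of a monoid, or of a semigroup?
\end{quote}
We show that the answer is negative for each of the classes defined above, unless $\mathrm{P}=\mathrm{NP}$. To our knowledge, no hardness result was known for any of them.

In the first part of the paper the difficulty is to recover the labels of the arcs. We prove that recognizing generated monoid graphs is NP-complete for trees of maximum degree three, and that recognizing monoid digraphs and semigroup digraphs is NP-complete at outdegree two (Theorem~\ref{thm:tree} and Corollary~\ref{cor:tree}). In particular, the problem on two generators that is solved in~\cite{GK} for generalized Petersen graphs is intractable for subcubic trees, and no efficiently testable condition closes the gap left for trees in~\cite{KP}.

In the second part we allow arbitrary semigroups and arbitrary connection sets. Now the directions are unknown too, there need not be a neutral element, and the size of $C$ is not bounded by the degree. We construct a graph that forces the position of $C$, and deduce that recognizing monoid graphs and semigroup graphs is NP-complete for connected graphs of bounded degree and bounded treewidth (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). Whether there is any graph that is not a semigroup graph was asked in~\cite[Question 6.3]{KP}, see also~\cite{GK,KP2}. The negative instances of our reduction are such graphs.

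\section{Trees and directed Cayley graphs}

The purpose of this section is to encode $4$-colourability, which is NP-complete~\cite{GJ}, in a monoid with two generators.

\begin{theorem}\label{thm:tree}
From a graph $F$ one can construct in polynomial time a tree $T$ of maximum degree $3$ and a digraph $\vec T$ of maximum outdegree $2$ with underlying graph $T$, such that the following are equivalent:
\begin{itemize}
\item[(a)] $F$ is $4$-colourable,
\item[(b)] $\vec T=\Cay(M,C)$ for a monoid $M$ and a generating set $C$ of size $2$,
\item[(c)] $\vec T$ is a semigroup digraph,
\item[(d)] $T$ is a generated monoid graph.
\end{itemize}
One can also construct in polynomial time a loopless digraph $\vec X$ with all outdegrees equal to $2$ that may replace $\vec T$ in (b) and (c).
\end{theorem}

All recognition problems in this paper belong to NP, since a multiplication table and a connection set can be checked in polynomial time. Thus we get:

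\begin{corollary}\label{cor:tree}
It is NP-complete to decide whether a tree of maximum degree $3$ is a generated monoid graph, whether or not the number of generators is required to be $2$. Recognizing semigroup digraphs, monoid digraphs, and generated monoid digraphs is NP-complete, even for loopless digraphs with all outdegrees equal to $2$.
\end{corollary}

We begin with some terminology. The \emph{outdegree} of a vertex $x$ of $\Cay(S,C)$ will from now on mean $|xC\setminus\{x\}|$, so loops are not counted. The \emph{cone} of $x$ is the set $\cone(x)$ of vertices reachable from $x$ by a directed path, including $x$ itself. We write $\lambda_s$ for the left multiplication $x\mapsto sx$. The following facts are immediate from $s(xc)=(sx)c$, compare~\cite{GK,KP}.

\begin{lemma}\label{lem:left}
The map $\lambda_s$ sends adjacent vertices to adjacent or equal vertices. It maps $xC$ onto $(sx)C$, and $\cone(x)$ onto $\cone(sx)$. Hence it does not increase distances in the underlying graph, outdegrees, or sizes of cones. If $\lambda_s$ is bijective, then it is an automorphism.
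\end{lemma}

The reduction rests on the following observation. If all words of length $m$ lead from a vertex $x$ to the same vertex $y$, then the cone of $y$ is an image of the cones of all these words at once. The labels of the arcs in many different parts of the graph then have to be chosen consistently.

\subsection{Colourings as inclusions}

Let $\Sigma=\{0,1\}$. We write $\Sigma^k$ and $\Sigma^{<k}$ for the sets of words of length $k$ and of length less than $k$. A \emph{factor} of a word is a block of consecutive letters, possibly empty. A \emph{symmetry} of $\Sigma^k$ is a permutation that preserves the length of the longest common prefix of any two words. In other words, it is induced by an automorphism of the complete binary tree. A \emph{copy} of a subset of $\Sigma^k$ is its image under a symmetry. Aligning many trees simultaneously is a known source of hardness~\cite{AH}, and we need the following form of it.

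Let $F$ have vertex set $\{1,\dots,N\}$. We may assume that $F$ has an edge. Let $k$ be minimal with $2^{k-1}\geq 2N$, and put $h=2k+2$. Choose distinct words $\alpha_1,\dots,\alpha_N\in\Sigma^k$. Choose sets $\sigma_1,\dots,\sigma_N\subseteq\Sigma^k$ such that $\sigma_j$ has $j$ words starting with $0$ and $2N+1-j$ words starting with $1$. These sets have equal size and are split differently by the first letter, so $\sigma_j$ contains a copy of $\sigma_i$ only if $i=j$.

We use $\Sigma^2$ as the set of colours. For a colour $\gamma$, a vertex $l$, and an edge $ij$ with $i<j$, define the following subsets of $\Sigma^h$:
\[
D_l(\gamma)=\{\gamma\alpha_l v\mid v\in\sigma_l\},\qquad
Y_{ij}(\gamma)=\bigcup_{l\neq j}D_l(\gamma)\ \cup\ \bigcup_{\delta\neq\gamma}\ \bigcup_{l\neq i}D_l(\delta).
\]
Put $D_l=D_l(00)$ and $Y_{ij}=Y_{ij}(00)$. Adding $\gamma$ modulo $2$ to the first two letters is a symmetry, so $D_l(\gamma)$ and $Y_{ij}(\gamma)$ are copies of $D_l$ and $Y_{ij}$.

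\begin{lemma}\label{lem:incl}
The graph $F$ is $4$-colourable if and only if there are copies $D'_l$ of $D_l$ and $Y'_{ij}$ of $Y_{ij}$ such that $D'_l\subseteq Y'_{ij}$ for all vertices $l$ and all edges $ij$.
\end{lemma}
\begin{proof}
Given a proper colouring $l\mapsto\gamma_l$, take $D'_l=D_l(\gamma_l)$ and $Y'_{ij}=Y_{ij}(\gamma_i)$.

Conversely, colour $l$ with the first two letters of the words in $D'_l$, and consider an edge $ij$. Applying one symmetry to all the sets does not affect which colours are equal, so assume $Y'_{ij}=Y_{ij}$. The words of $D'_l$ share a prefix of length $k+2$, and their remaining parts form a copy of $\sigma_l$. Since $D'_l\subseteq Y_{ij}$, this prefix is $\delta\alpha_{l'}$ for one of the sets $D_{l'}(\delta)$ that make up $Y_{ij}$. Then $\sigma_{l'}$ contains a copy of $\sigma_l$, so $l'=l$. For $l=i$ this forces $\delta=00$, and for $l=j$ it forces $\delta\neq00$.
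\end{proof}

\subsection{The construction}\label{sec:constr}

Let $m\geq3$ be minimal with $2^{m-3}\geq|E(F)|$, and put $r=m+h$. A \emph{slot} is a word in $\Sigma^m$ that starts with $11$ and ends with $1$. Assign an edge of $F$ to each slot, using every edge at least once. For $u\in\Sigma^m$ put
\[
Y_u=\begin{cases}
Y_{ij}&\text{if $u$ is a slot and $ij$ is its edge,}\\
\emptyset&\text{if $u$ starts with $11$ and ends with $0$,}\\
\Sigma^h&\text{if $u$ does not start with $11$,}
\end{cases}
\]
and let $Z=\{uv\mid u\in\Sigma^m,\ v\in Y_u\}\subseteq\Sigma^r$. Put $\ell=r+N+3$. Let $L$ be the set of all factors of the words
\[
t_j=1\,0^{r+2+j}\,1\quad(1\leq j\leq N)\qquad\text{and}\qquad 0^{\ell}10z\quad(z\in\Sigma^{r-1}\cup Z).
\]

\begin{lemma}\label{lem:L}
The set $L$ has the following properties:
\begin{itemize}
\item[(i)] $\Sigma^{<r}\subseteq L$ and $L\cap\Sigma^r=Z$,
\item[(ii)] the only words of $L$ with a factor $10^i1$, $i>r$, are $t_1,\dots,t_N$.
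\end{itemize}
\end{lemma}
\begin{proof}
Clearly $\Sigma^{<r}\cup Z\subseteq L$. A factor of length $r$ of one of the defining words is either a final segment $z\in Z$ or does not start with $11$. So it lies in $Z$, which gives (i). For (ii), a factor of $0^\ell10z$ that starts with $1$ has length at most $r+2$, and no proper factor of $t_j$ contains two letters $1$.
\end{proof}

For a finite non-empty prefix-closed set of words $J$, let $B(J)$ be the rooted binary tree in which each $w\in J$ has the children $w0$ and $w1$, and the children outside $J$ are leaves. By Lemma~\ref{lem:L}(ii), each word $x_j=t_j0$ is a leaf of $B(L)$. We obtain a tree $K$ from $B(L)$ as follows. For each $j$, attach a path
\[
x_j=x_{j,0},\ x_{j,1},\ \dots,\ x_{j,m-1},
\]
and give $x_{j,m-1}$ two children. One of them is a leaf. The other one, $y_j$, is the root of a new tree isomorphic to $B(\Sigma^{<h}\cup D_j)$.

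We denote the root of $K$ by $e$ and its children by $a$ and $b$. The deepest leaves below $a$ and below $b$ both have depth $2r+N+6$: on one side they are the children of the words $0^\ell10z$ with $z\in Z$, and on the other they lie below $y_N$. Since $2^r=O(N^4)$, the tree $K$ can be constructed in polynomial time.

\begin{lemma}\label{lem:copies}
If the sets $D_j$ and $Y_{ij}$ are replaced by copies, then the rooted tree $K$ does not change up to isomorphism.
\end{lemma}
\begin{proof}
The isomorphism type of $B(\Sigma^{<h}\cup Y)$ is the same for all copies of a set $Y\subseteq\Sigma^h$. This settles the trees below the vertices $y_j$.

Let $W$ be the set of suffixes of $0^\ell10$, including the empty word. Then $L$ consists of the factors of the $t_j$ and the prefixes of the words $wz$ with $w\in W$ and $z\in\Sigma^{r-1}\cup Z$. So the only words whose membership in $L$ depends on the sets $Y_{ij}$ are the words $wuv$, where $w\in W$, $u$ is a slot, and $v\in\Sigma^h$.

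No word of $W$ contains $11$ or ends with $1$. Hence the first occurrence of $11$ in $wu$ is at the start of $u$. It follows that the subtrees rooted at the vertices $wu$ are pairwise disjoint, and they contain no $x_j$. It also follows that if some word $wuv$ is a prefix of $w'z$ with $w'\in W$, then $|w'|\leq|w|$. Thus $|v|\leq h$, and equality requires $w'=w$ and $uv=z\in Z$. Therefore the subtree rooted at $wu$ is exactly $B(\Sigma^{<h}\cup Y_u)$, and the lemma follows.
\end{proof}

We derive two graphs from $K$.
\begin{itemize}
\item The tree $T$ arises by giving two children to every leaf of $K$. In $\vec T$ all edges point away from $e$, and every leaf of $T$ carries a loop.
\item The graph $X$ arises in two steps. First, replace every only child, that is, every $x_{j,i}$ with $1\leq i\leq m-1$, by two non-adjacent twins $x_{j,i}^0,x_{j,i}^1$. Two vertices are adjacent if the vertices of $K$ they come from are. Second, attach to every leaf of $K$ its own $K_{4,4}$, called a \emph{trap}, by identifying the leaf with one of its vertices. A trap has vertex set $\Z_4\times\Sigma$, and in $\vec X$ it has all arcs from $(i,c)$ to $(i+1,c')$. All other edges point away from $e$.
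\end{itemize}
The graph $X$ is bipartite and has maximum degree $6$, and every vertex of $\vec X$ has outdegree $2$. A vertex of $T$ or $X$ is \emph{inner} if it comes from a non-leaf of $K$. Every inner vertex of $X$ has two \emph{children}, namely its out-neighbours in $\vec X$.

\subsection{From colourings to monoids}

\begin{proposition}\label{prop:yes}
If $F$ is $4$-colourable, then each of $\vec T$ and $\vec X$ is $\Cay(M,\{a,b\})$ for a monoid $M$ with neutral element $e$ that is generated by $\{a,b\}$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:incl} and~\ref{lem:copies} we may pass to copies and assume that $D_j\subseteq Y_u$ for all $j$ and all slots $u$. The same inclusion then holds for every $u\in\Sigma^m$ ending with $1$. Lemma~\ref{lem:L} remains valid, with the same proof.

We let the letters $c\in\Sigma$ act on the vertices. At the non-leaves of $B(L)$ and of the trees below the $y_j$, a letter acts by being appended. At $x_{j,m-1}$, or at its twins, $1$ leads to $y_j$ and $0$ leads to the other child. The remaining rules depend on the graph.
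\begin{itemize}
\item In $T$, both letters lead from $x_{j,i-1}$ to $x_{j,i}$. At a leaf of $K$ they lead to its two children, and they fix the leaves of $T$.
\item In $X$, the letter $c$ leads from $x_{j,i-1}$, or from its twins, to $x_{j,i}^c$. In a trap we put $(i,c')\cdot c=(i+1,c)$. We name the vertices of each trap so that its leaf of $K$ is $(0,c)$, where $c$ is the letter leading to this leaf.
\end{itemize}
The pairs $(x,x\cdot c)$ are exactly the arcs of $\vec T$ and $\vec X$, respectively. The action extends to words, and every vertex is of the form $e\cdot u$. It is enough to show that
\begin{equation}\label{eq:wd}
e\cdot u=e\cdot v\quad\Longrightarrow\quad x\cdot u=x\cdot v\ \text{ for all vertices }x.
\end{equation}
Indeed, the product of $x$ and $e\cdot u$ can then be defined as $x\cdot u$. This identifies the vertex set with the transition monoid of the action, which has the required Cayley graph.

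\smallskip
\noindent\emph{Claim: }If $x\neq e$ and $x\cdot w$ is inner, then $w\in L\setminus\{t_1,\dots,t_N\}$.

\noindent\emph{Proof of the claim.} Write $x=e\cdot w_0$ with $w_0$ non-empty. Since $e\cdot w_0w$ is inner, either $w_0w\in L$ or $w_0w=t_j0z$. In the latter case $|z|<r$, or $z=uv$ where $u\in\Sigma^m$ ends with $1$ and $v\in D_j\subseteq Y_u$. So $z\in\Sigma^{<r}\cup Z$. Thus $w$ is a proper suffix of a word of $L$, or a suffix of $0^{r+2+j}10z\in L$. In both cases $w\in L$, and $w$ is none of the $t_i$ by Lemma~\ref{lem:L}(ii). This proves the claim.

\smallskip
Now let $u\neq v$ be words with $e\cdot u=e\cdot v$, and let $x\neq e$.

Consider $T$ first. If $e\cdot u$ lies below some $x_j$, then $u$ and $v$ both start with $t_j0$. Otherwise $e\cdot u$ is a leaf of $T$, and both words start with $wc$, where $w$ is a leaf of $B(L)$ and $c$ is a letter. In either case they have a common prefix $wc$ with $w\notin L\setminus\{t_1,\dots,t_N\}$. By the claim $x\cdot w$ is not inner, so $x\cdot wc$ is a leaf of $T$. Hence $x\cdot u=x\cdot v$.

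In $X$, the words $u$ and $v$ have a common prefix $w$ that is a leaf of $B(L)$. By the claim, $x\cdot w$ lies in a trap. Each vertex other than $e$ is entered by only one letter, and all directed walks from $e$ to it have the same length modulo $4$. So $u$ and $v$ have the same last letter and the same length modulo $4$. Therefore $x\cdot u$ and $x\cdot v$ are vertices of the same trap with the same two coordinates. This proves~\eqref{eq:wd}.
\end{proof}

\subsection{From semigroups to colourings}

Let $\Omega$ be $T$ or $X$. A \emph{realization} of $\Omega$ is a finite semigroup $S\supseteq V(\Omega)$ such that
\begin{itemize}
\item $ea=a$ and $eb=b$,
\item $V(\Omega)$ is closed under right multiplication by $a$ and $b$,
\item the edges of $\Omega$ are exactly the pairs $\{x,xc\}$ with $x\in V(\Omega)$, $c\in\{a,b\}$ and $xc\neq x$.
\end{itemize}
Arcs and cones of a realization refer to $\Cay(S,\{a,b\})$. For $\Omega=T$ we require in addition that $\cone(e)=V(T)$.

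\begin{proposition}\label{prop:no}
If $T$ or $X$ has a realization, then $F$ is $4$-colourable.
\end{proposition}
\begin{proof}
In a realization of $T$ there is an arc from every vertex to each of its children, because $\cone(e)=V(T)$. So if $x$ has two children, they are $xa$ and $xb$. It follows that a vertex is inner exactly if its cone has more than $3$ elements.

The graph $X$ has $2|V(X)|$ edges. So in a realization every vertex has outdegree $2$, and every edge is used in only one direction. A trap has $8$ vertices and $16$ edges, so no arc leaves it. Its orientation is Eulerian and hence strongly connected. By induction from the traps upwards, the out-neighbours $xa,xb$ of an inner vertex $x$ are its two children. So a vertex is inner exactly if its cone has more than $8$ elements.

A non-empty word $w$ over $\{a,b\}$ has the value $ew$ in $S$. Thus, in both cases, Lemma~\ref{lem:left} gives the following for all vertices $x$ and all words $w$:
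\begin{equation}\label{eq:inner}
\text{if $xw$ is inner, then $ew$ is inner.}
\end{equation}

\noindent\emph{Claim: }Every word of length $m-1$ leads from $x_j$ to $x_{j,m-1}$ or to one of its twins.

\noindent\emph{Proof of the claim.} For $X$ this follows from the description of the arcs. Suppose that it fails for $T$. Then there are $x=x_{j,i}$ with $i\leq m-2$ and $c\in\{a,b\}$ such that $xc$ is $x$ or the parent of $x$. So $xcc'=x$ for some $c'\in\{a,b\}$.

Let $w$ be a prefix of the infinite word $cc'cc'\cdots$. Since $x$ and its neighbours are inner, $xw$ is inner, and if $|w|$ is even, then so are $xwa$ and $xwb$. By~\eqref{eq:inner} the same holds with $e$ in place of $x$. So the walk from $e$ along $cc'cc'\cdots$ never meets a leaf of $K$. It descends as long as it stays in $L$, so it has to leave $L$ at some $x_l$. On the way it visits $10^{r+1}$ and $10^{r+2}$, one of them after an even number of steps. But by Lemma~\ref{lem:L}(ii) each of these two vertices has a child that is a leaf of $K$. This contradiction proves the claim.

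\smallskip
Identify $\{a,b\}^h$ with $\Sigma^h$. For a vertex $x$, let $I(x)$ be the set of $v\in\{a,b\}^h$ such that $xv$ is inner. At every vertex with two children the two generators lead to different children. Hence $I(y_j)$ is a copy of $D_j$. By Lemma~\ref{lem:L}(i), likewise $I(u)$ is a copy of $Y_u$ for every vertex $u\in\Sigma^m$ of $K$.

Let $u$ be a slot. Write $u=ewc$, where $w\in\{a,b\}^{m-1}$ and $\{c,c'\}=\{a,b\}$. Then $ewc'$ is the sibling of $u$, so $I(ewc')=\emptyset$. By the claim, one of $x_jwc$ and $x_jwc'$ is $y_j$. By~\eqref{eq:inner} we have $I(x_jwc')\subseteq I(ewc')=\emptyset$, whereas $I(y_j)\neq\emptyset$. Therefore $x_jwc=y_j$, and~\eqref{eq:inner} gives $I(y_j)\subseteq I(u)$. This holds for all $j$ and all slots $u$, so $F$ is $4$-colourable by Lemma~\ref{lem:incl}.
\end{proof}

It remains to locate the neutral element and the connection set.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:tree}.}
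Proposition~\ref{prop:yes} gives $(a)\Longrightarrow(b)$, and (b) clearly implies (c) and (d).

$(c)\Longrightarrow(a)$. Let $\vec T$ or $\vec X$ be $\Cay(S,C)$. By Lemma~\ref{lem:left}, the set $eS$ induces a connected subgraph. It contains $eC=\{a,b\}$, and $e$ separates $a$ from $b$, so $e\in eS$. As no arc leaves $eS$, we get $eS=S$. So $\lambda_e$ is an automorphism, and it fixes $e$, the only vertex without incoming arcs. Then $\lambda_e$ is an idempotent bijection, that is, the identity. Hence $C=eC=\{a,b\}$, and $S$ is a realization. Proposition~\ref{prop:no} applies.

$(d)\Longrightarrow(a)$. Let $T$ be the underlying graph of $\Cay(M,C)$, where $C$ generates $M$. Let $f$ be the neutral element. We may assume that $f\notin C$, so $C$ consists of neighbours of $f$. Every edge carries an arc pointing away from $f$. Let $\eta$ be the height of $T$. It is attained below both $a$ and $b$, so $e$ is the centre of $T$ and all automorphisms preserve depth.

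If $xc=f$ for some $c\in C$, then $c$ is invertible, because $M$ is finite. Then $\lambda_c$ is an automorphism that sends $f$ to its neighbour $c$, which is impossible. So no arc enters $f$, and $C$ is the set of all neighbours of $f$. Moreover $|C|\geq2$, since a vertex of degree $3$ has outdegree at least $2$.

Suppose that $f\neq e$. By symmetry, let $f$ be $a$ or a descendant of $a$. As $f$ is not a leaf, it has a child $c\in C$. The cone of $c$ avoids $f$, so it lies within distance $\eta-2$ of $c$. By Lemma~\ref{lem:left}, $\cone(ec)$ lies within distance $\eta-2$ of $ec$. However, $ec\in\{a,e,b\}$, and the cone of each of these vertices contains a leaf of depth $\eta$ below $b$. This leaf is at distance at least $\eta-1$ from $ec$, a contradiction. Hence $f=e$ and $C=\{a,b\}$. So $M$ is a realization, and Proposition~\ref{prop:no} applies again. \hfill$\qed$

\section{Monoid graphs and semigroup graphs}

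We now remove all assumptions on the semigroup and on the connection set. Trees are no longer of use, because all of them are monoid graphs~\cite{KP}.

\begin{theorem}\label{thm:main}
There is a constant $\Delta$ with the following property. From a graph $F$ one can construct in polynomial time a connected graph $G$ of maximum degree and treewidth at most $\Delta$, such that the following are equivalent:
\begin{itemize}
\item[(a)] $F$ is $4$-colourable,
\item[(b)] $G$ is a generated monoid graph,
\item[(c)] $G$ is a semigroup graph.
\end{itemize}
\end{theorem}

Since monoid graphs lie between the classes in (b) and (c), we obtain:

\begin{corollary}\label{cor:main}
Recognizing monoid graphs and recognizing semigroup graphs are both NP-complete, even for connected graphs of maximum degree and treewidth at most $\Delta$.
\end{corollary}

The graph $G$ consists of a constant number of copies of $X$, joined in their first two levels. The edges among the roots will force the roots to be a group. The edges among their children will confine the connection set to the neighbourhood of the neutral element of this group.

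\subsection{A circulant on the roots}

Let $q$ be an odd prime and $n=q^2$. Asymptotic notation refers to $q\to\infty$. None of the estimates depends on $F$, so in the end we fix one sufficiently large $q$ for all inputs.

We use a theorem of Dobson, Spiga, and Verret~\cite{DSV}. It says that, as the order of an abelian group $H$ tends to infinity, the proportion of inverse-closed $A\subseteq H$ for which $\Cay(H,A)$ has only the automorphisms $x\mapsto\pm x+g$ tends to $1$.

\begin{lemma}\label{lem:circ}
For large $q$ there is a set $A=-A\subseteq\Z_n\setminus\{0\}$ that meets every residue class modulo $q$ and such that the circulant $\Gamma=\Cay(\Z_n,A)$ satisfies:
\begin{itemize}
\item[(i)] for $t\in\{1,2,3\}$, any $t$ distinct vertices have $(2^{-t}+o(1))n$ common neighbours,
\item[(ii)] for all $V_1,V_2\subseteq\Z_n$, there are $|V_1||V_2|/2+o(n^2)$ adjacent pairs in $V_1\times V_2$,
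\item[(iii)] all automorphisms have the form $x\mapsto\pm x+g$.
\end{itemize}
\end{lemma}
\begin{proof}
Put each pair $\{g,-g\}$, $g\neq0$, into $A$ independently with probability $1/2$. The probability of missing some residue class is at most $q\,2^{-(q-1)/2}$, and (iii) holds with probability $1-o(1)$ by~\cite{DSV}.

The number of common neighbours of $t\leq 3$ given vertices has mean $2^{-t}n+O(1)$, and each pair changes it by at most $2t$. By the bounded differences inequality~\cite{McD}, it deviates from its mean by more than $n^{2/3}$ with probability $\exp(-\Omega(n^{1/3}))$. A union bound gives (i).

Property (ii) follows from (i) as in~\cite{CGW}. Indeed, let $E$ be the adjacency matrix with its zeros replaced by $-1$. Distinct columns of $E$ have inner product $o(n)$, so $\|E\mathbf 1_{V_2}\|^2=o(n^3)$. By Cauchy--Schwarz, $|\mathbf 1_{V_1}^{\top}E\mathbf 1_{V_2}|=o(n^2)$.
\end{proof}

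Let $X$ be the graph built from $F$ in Section~\ref{sec:constr}. We define $G$ on $\Z_n\times V(X)$ and split its vertices into
\[
P=\Z_n\times\{e\},\qquad Q=\Z_n\times\{a,b\},\qquad R=V(G)\setminus(P\cup Q).
\]
There are three kinds of edges. Each set $\{g\}\times V(X)$ carries a copy of $X$. The set $P$ carries a copy of $\Gamma$. Each of the sets $(g+q\Z_n)\times\{a\}$ and $(g+q\Z_n)\times\{b\}$ carries a clique of order $q$.

The vertices of $P$ have degree $|A|+2$, and those of $Q$ have degree $q+2$. The vertices of $R$ have degree at most $6$ and lie in no triangle. The orientation $\vec X$ shows that $R$ spans exactly $2|R|$ edges. Every block of $X$ is an edge, a trap, or a doubled path, so $X$ has treewidth at most $4$. Hence the maximum degree and the treewidth of $G$ are at most $\Delta=3n+4$.

\begin{proposition}\label{prop:yesG}
If $F$ is $4$-colourable, then $G$ is a generated monoid graph.
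\end{proposition}
\begin{proof}
Let $M$ be the monoid on $V(X)$ given by Proposition~\ref{prop:yes}. Define $\varphi\colon M\to\Z_n$ by $\varphi(e)=1$, $\varphi(a)=\varphi(b)=q$, and $\varphi(x)=0$ otherwise. No product of two or more generators lies in $\{e,a,b\}$, and $q^2=0$ in $\Z_n$. So $\varphi$ is multiplicative, and
\[
(g,x)(g',x')=(g+\varphi(x)g',\,xx')
\]
makes $\Z_n\times M$ a monoid. It is generated by $C=(A\times\{e\})\cup\{(0,a),(0,b)\}$. The last two generators produce the copies of $X$. The others produce $\Gamma$ on $P$, the cliques on $Q$ (since $qA=q\Z_n$), and only loops on $R$.
\end{proof}

\subsection{Locating the connection set}

\begin{proposition}\label{prop:pin}
Let $q$ be sufficiently large. If $G$ is the underlying graph of $\Cay(S,C)$ for a semigroup $S$, then $S$ is a realization of one of the copies of $X$.
\end{proposition}
\begin{proof}
Outdegrees and cones refer to $\Cay(S,C)$ in this proof. Call a vertex \emph{heavy} if its outdegree exceeds $q+2$. Heavy vertices lie in $P$, and if $sx$ is heavy, then so is $x$ by Lemma~\ref{lem:left}. The vertices of $P$ that are not heavy span at most $(q+2)n=o(n^2)$ edges. By Lemma~\ref{lem:circ}(ii) there are $o(n)$ of them.

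Let $U=\{s\in S\mid sP=P\}$. This set is closed under multiplication, and its elements induce automorphisms of $\Gamma$ on $P$. We proceed in five steps.

\medskip
\noindent\emph{Step 1: If $|sS\cap P|\geq0.8n$, then $s\in U$.}

The heavy vertices of $sS$ belong to $sP$, so $|sP|\geq(0.8-o(1))n$. Suppose that $su=sv$ for distinct $u,v\in P$. By Lemma~\ref{lem:circ}(i), $(3/4+o(1))n$ vertices of $P$ are adjacent to $u$ or to $v$. The map $\lambda_s$ sends all of them into the closed neighbourhood of $su$, which has at most $(1/2+o(1))n$ elements. This gives $|sP|\leq(3/4+o(1))n$, a contradiction. So $\lambda_s$ is injective on $P$. Then all vertices of $sP$ have degree at least $|A|>q+2$, and hence $sP=P$.

\medskip
\noindent\emph{Step 2: $|U|\geq n/20$.}

Order $P$ by non-increasing size of the cones. If $u$ precedes its neighbour $v$, then $v\in\cone(u)$. This is clear if $(u,v)$ is an arc. Otherwise $\cone(u)\subseteq\cone(v)$, and the order forces equality.

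Let $P_1$ consist of the first $\lceil n/10\rceil$ vertices. Let $P_0$ consist of those $u\in P_1$ that have fewer than $n/1000$ later neighbours in $P_1$. Then $P_0$ spans at most $|P_0|n/1000$ edges, so $|P_0|\leq n/250+o(n)$ by Lemma~\ref{lem:circ}(ii).

Let $u\in P_1\setminus P_0$. Again by Lemma~\ref{lem:circ}(ii), all but $o(n)$ vertices of $P\setminus P_1$ are adjacent to a later neighbour of $u$ in $P_1$. These vertices lie in $\cone(u)\setminus\{u\}\subseteq uS$. By Step~1, $u\in U$. Thus $|U|\geq|P_1\setminus P_0|\geq n/20$.

\medskip
\noindent\emph{Step 3: $|C\cap P|\geq n/5$, and $U=P$ is a cyclic group whose left multiplications induce the translations of $\Gamma$.}

All but $o(n^2)$ of the $(1/4+o(1))n^2$ edges inside $P$ join two heavy vertices. So some vertex $x$ has at least $n/5$ heavy out-neighbours $xc$. The corresponding elements $c$ are heavy, whence $|C\cap P|\geq n/5$. It follows that every $s\in U$ is heavy, so $U\subseteq P$.

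Let $\Lambda$ be the set of permutations of $P$ induced by $U$. It is closed under composition, so it is a group. Three elements of $U$ inducing the same permutation would have at least $n/5-3$ common neighbours in $P$, which contradicts Lemma~\ref{lem:circ}(i). Therefore $|\Lambda|\geq n/40>2q$. By Lemma~\ref{lem:circ}(iii), $\Lambda$ contains more than $q$ translations. As $n=q^2$, it contains all of them.

Since $U$ is invariant under $\Lambda$, we get $U=P$. Now $s\mapsto\lambda_s|_P$ is a homomorphism from a semigroup of order $n$ onto a group of order at least $n$. So it is an isomorphism onto the group of translations.

\medskip
We identify $X$ with the copy that contains the neutral element of the group $P$. This element is then $e$, and its neighbours in $Q$ are $a$ and $b$.

\medskip
\noindent\emph{Step 4: Every vertex of $Q$ has outdegree greater than $6$, the map $\lambda_e$ fixes $P\cup Q$ pointwise, and $C\setminus P=\{a,b\}$.}

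If $xc\in P$, then $xS\supseteq xcP=P$, so $x\in U=P$ by Step~1. Hence all edges between $P$ and $Q$ point towards $Q$, and $P\cup Q=P\cup PC$. This set is invariant under left multiplication by $P$, and $\lambda_e$ fixes it pointwise. So the group $P$ acts by automorphisms on $G[P\cup Q]$. By Lemma~\ref{lem:left}, applied to an element and its inverse, the action preserves outdegrees.

The subgroup of order $q$ preserves each coset of $q\Z_n$ in $P$ and is transitive on it. Exactly two cliques of $Q$ are matched to this coset. As $q$ is odd, the subgroup preserves each of them, and it is transitive on each. Hence all vertices of such a clique have the same outdegree, which is at least $(q-1)/2>6$.

Let $c\in C$. The vertex $ec$ lies in $P\cup Q$, so its outdegree exceeds $6$. By Lemma~\ref{lem:left} the same holds for $c$. Thus $c\in P\cup Q$, and $c=ec$ is equal or adjacent to $e$. This gives $C\setminus P\subseteq\{a,b\}$, and equality holds because $(e,a)$ and $(e,b)$ are arcs.

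\medskip
\noindent\emph{Step 5: The edges of $X$ are produced by $a$ and $b$.}

Let $x\in R$. The group $P$ acts transitively on $xP$ by right multiplication. Suppose that $|xP|>1$. Then the stabilizer of $xe$ has order at most $q$, so $|x(C\cap P)|\geq q/5>7$. This is impossible, since $x$ has degree at most $6$. Hence $xP=\{xe\}$ and $xC=\{xe,xa,xb\}$.

Both $a$ and $b$ are adjacent to $e$, so $xa$ and $xb$ are equal or adjacent to $xe$. They are also equal or adjacent to $x$. If $xe\neq x$, then they lie in $\{x,xe\}$, because $x$ is in no triangle. So $x$ has outdegree at most $2$, and equality requires $xe=x$.

But $R$ spans $2|R|$ edges. Consequently every $x\in R$ has outdegree $2$ and satisfies $xP=\{x\}$, and its out-neighbours $xa$ and $xb$ lie in $R$. In particular, the edges between $Q$ and $R$ point towards $R$.

Finally, let $x\in\{a,b\}$ and let $y\in R$ be one of its two children, say $y=xc$ with $c\in C$. If $c\in P$, then $xP=xcP=yP=\{y\}$. Then $x$ has outdegree at most $3$, contrary to Step~4. So the children of $x$ are $xa$ and $xb$. Together with $ea=a$ and $eb=b$, this shows that $S$ is a realization of $X$.
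\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Fix $q$ and $A$ such that Lemma~\ref{lem:circ} and Proposition~\ref{prop:pin} apply. They do not depend on $F$, so $G$ is constructed in polynomial time and $\Delta=3q^2+4$ is a constant. Proposition~\ref{prop:yesG} gives $(a)\Longrightarrow(b)$, and $(b)\Longrightarrow(c)$ is trivial. Propositions~\ref{prop:pin} and~\ref{prop:no} give $(c)\Longrightarrow(a)$. \hfill$\qed$

\section{Conclusions}

We have shown that Cayley graphs of monoids and of semigroups are NP-complete to recognize, with or without directions, and also if the monoid has to be generated by the connection set. Unless $\mathrm{NP}=\mathrm{coNP}$, none of these classes can therefore be described by obstructions that are verifiable in polynomial time. Since our instances have bounded treewidth, Courcelle's theorem~\cite{Cou} also rules out a description in monadic second-order logic, unless $\mathrm{P}=\mathrm{NP}$.

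The parameters in Corollary~\ref{cor:tree} cannot be lowered. Paths are generated monoid graphs, monoids with one generator have explicitly known Cayley graphs, and digraphs of outdegree one are settled in~\cite{Zel,KP}. In contrast, the constant $\Delta$ of Theorem~\ref{thm:main} is large, because our way of locating the connection set needs a dense subgraph. In particular, our results do not decide which generalized Petersen graphs are semigroup graphs. We expect that an answer will have to use much more about them than their degree.

\begin{conjecture}
Recognizing monoid graphs and recognizing semigroup graphs are NP-complete for connected cubic graphs.
\end{conjecture}

For treewidth, the problem is trivial on forests, while there are planar non-monoid graphs of treewidth $3$~\cite{KP}.

\begin{question}
What is the least treewidth for which recognizing monoid graphs is NP-complete? Is the problem NP-complete for planar graphs?
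\end{question}

\end{document}
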